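\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}^k}
\newcommand{\Isom}{\mathcal{I}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\noindent\underline{#1}:\par\nopagebreak}

\begin{document}

\title{Latt\`es endomorphisms from a blow-up\\ of the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent ABSTRACT.\\
{\small Berteloot and Dupont proved that a holomorphic endomorphism of $\PP$ with absolutely continuous Green measure is a Latt\`es endomorphism. We give a short proof which uses neither ergodic theory nor the theorem of Berteloot and Loeb on smooth Green currents. Blowing up the Green function at a single Lebesgue point produces an entire map $\C^k\to\PP$, and this map is the required ramified covering.}

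\smallskip
\noindent AMS-CLASSIFICATION: 32H50, 32U40, 37F10.

\section{Introduction and results}

Let $f$ be a holomorphic endomorphism of $\PP$ of algebraic degree $d\ge2$, and let $\omega$ be the Fubini--Study form. The forms $d^{-n}f^{n*}\omega$ converge to the Green current $T$, which has continuous local potentials. The Green measure $\mu=T^k$ is the measure of maximal entropy of $f$ (see \cite{HP}, \cite{FS}, \cite{S}). Answering a question of Forn{\ae}ss and Sibony, Berteloot and Dupont \cite{BD} determined when $\mu$ is absolutely continuous. This article gives a new proof of their theorem, in the following form.

\begin{theo}\label{TH}
If the Green measure of $f$ is not singular with respect to $\omega^k$, and in particular if it is absolutely continuous, then $f$ is a Latt\`es endomorphism.
\end{theo}

The conclusion has the same meaning as in \cite{BD}: there is a commutative diagram
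\[
\begin{CD}
\C^k @>{D}>> \C^k\\
@V{\sigma}VV @VV{\sigma}V\\
\PP @>{f}>> \PP
\end{CD}
\]
in which $D(z)=\sqrt d\,Uz+b$ with $U$ unitary, and $\sigma$ is a ramified covering whose fibres are the orbits of a complex crystallographic group. The converse, that Latt\`es endomorphisms have absolutely continuous Green measures, is easy and is recalled in the appendix.

Theorem \ref{TH} visibly contains the following earlier result. It is an ingredient of the proof in \cite{BD}, whereas here it is obtained as a consequence.

\begin{cor}[Berteloot--Loeb \cite{BL}]\label{COR}
If $T$ is a smooth positive definite form on some nonempty open set, then $f$ is a Latt\`es endomorphism.
\end{cor}

For $k=1$, Theorem \ref{TH} is due to Zdunik \cite{Z}, and Mayer \cite{M} gave a proof by renormalization. In higher dimension, most of the work in \cite{BD} goes into showing that the maps $z\mapsto f^n(a+d^{-n/2}z)$ have an injective limit near the origin, for $\mu$-generic $a$. This relies on the Briend--Duval bound for the Lyapunov exponents \cite{BrD}, a linearization along backward orbits, a pluripotential estimate of the inverse differentials, and mixing. The limit maps then serve to prove that $T$ is smooth and positive definite on an open set, so that \cite{BL} applies. The study of inverse branches has since been refined \cite{BDM}, \cite{BD2}, but to our knowledge this is still the known route to the theorem; see the recent account in \cite{T}.

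We argue in the opposite order, from the current to the maps. The rescalings of $T$ at almost every point converge, simply because the coefficients of $T$ are measures. Their potentials can be chosen to converge in $L^1_{loc}$, and are then locally bounded from above. The main observation is that these potentials are, up to a bounded error, the logarithms of the norms of suitable lifts of $f^n(a+d^{-n/2}z)$ to $\C^{k+1}$. Montel's theorem therefore provides a limit $\sigma$ on the whole of $\C^k$.

Several ideas are borrowed. The blow-up of $T$ at a Lebesgue point, at the scale $d^{-n/2}$, appears in \cite[Lemme 3]{BD}, where the convergence of the maps is a hypothesis. Deducing normality from bounded lifts is the classical way to describe the Fatou set by means of the Green function \cite{HP}, \cite{FS}, \cite{U}. The equation in Definition \ref{flat} below is the one that Dupont \cite{Du} established for the theta functions of a Latt\`es endomorphism. Recovering a group of isometries from a map which flattens $T$ is the idea of \cite{BL}. Finally, a compact family of entire curves normalized by a Green current is used by Cantat and Dupont \cite{CD} for automorphisms of surfaces.

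The article is organized as follows. \emph{Section \ref{prel}} lists the standard facts we need. In \emph{Section \ref{blow}} we construct $\sigma$. In \emph{Section \ref{conc}} we show that it is unique up to an isometry of $\C^k$, which yields both the dilation and the group. The \emph{appendix} contains the proof of a standard lemma on $dd^c$ and that of the converse.

\section{Preliminaries}\label{prel}

\subsection{Vocabulary and notation}

$\bullet$ The Hermitian product $\langle\cdot,\cdot\rangle$ is linear in its first variable, $\|\cdot\|$ is its norm, and $B(a,r)$ is the open ball. We write $m$ for Lebesgue measure on $\C^k$, and $\partial_p$, $\bar\partial_p$ for $\partial/\partial z_p$, $\partial/\partial\bar z_p$.

\medskip\noindent
$\bullet$ We denote by $\Isom$ the group of isometries $z\mapsto Uz+b$ of $\C^k$, with $U$ unitary. A \emph{complex crystallographic group} is a discrete subgroup $\Gamma\subset\Isom$ such that $\C^k/\Gamma$ is compact.

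\medskip\noindent
$\bullet$ Let $\pi:\C^{k+1}\setminus\{0\}\to\PP$ be the projection, and let $F$ be a homogeneous polynomial lift of $f$. Since $d^{-1}\log\|F\|-\log\|\cdot\|$ is bounded, the functions $d^{-n}\log\|F^n\|$ converge uniformly on $\C^{k+1}\setminus\{0\}$. Their limit is the \emph{Green function} $G$. It is continuous and plurisubharmonic (psh), and for some constant $M$ and all $t\in\C^*$,
\begin{equation}\label{green}
G(tZ)=G(Z)+\log|t|,\qquad G\circ F=d\cdot G,\qquad \big|G-\log\|\cdot\|\big|\le M .
\end{equation}
In the affine chart $z\mapsto[1:z]$ we have $T=dd^cg$ and $\mu=(dd^cg)^k$, where $g(z):=G(1,z)$. No other dynamical information will be used.

\subsection{Tools from analysis}

Besides the theorems of Montel and Sard, we use three textbook results.

\begin{itemize}
\item[(A)] \emph{Differentiation of measures} \cite[Chap.~7]{R}. Let $\nu$ be a complex measure on $\C^k$, of locally finite variation, and let $\varphi$ be the density of its absolutely continuous part. For $m$-almost every $a$, the total variation of $\nu-\varphi(a)m$ on $B(a,r)$ is $o(r^{2k})$ as $r\to0$. We call such an $a$ a \emph{Lebesgue point} of $\nu$.

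\item[(B)] \emph{Continuity of the Monge--Amp\`ere operator} \cite[Chap.~III, \S3]{De}. If continuous psh functions $u_n$ converge locally uniformly to $u$, then $(dd^cu_n)^k$ converges weakly to $(dd^cu)^k$.

\item[(C)] \emph{Maximum principle and openness} \cite{GR}. If the modulus of a holomorphic function on an analytic set has a strict local maximum at a point, that point is isolated in the set. A holomorphic map with discrete fibres between complex manifolds of the same dimension is open.
\end{itemize}

We also need to know that small currents have small potentials. This is the $dd^c$-lemma combined with Banach's open mapping theorem; the details are in the appendix.

\begin{lem}\label{ddc}
Let $w_n\in L^1_{loc}(\C^k)$ be real functions. Suppose that the $\partial_p\bar\partial_qw_n$ are measures whose total variations on every ball tend to $0$. Then there are entire functions $\ell_n$ such that $w_n-\re\ell_n\to0$ in $L^1_{loc}$.
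\end{lem}

\section{A blow-up procedure}\label{blow}

The aim of this section is to produce a map of the following kind.

\begin{defi}\label{flat}
A map $\sigma:\C^k\to\PP$ is \emph{flat} if $\sigma=\pi\circ\Theta$, where $\Theta:\C^k\to\C^{k+1}\setminus\{0\}$ is holomorphic and
\[ G(\Theta(z))=\|z\|^2\quad\text{for all } z\in\C^k. \]
We call $\Theta$ a \emph{normalized lift} of $\sigma$.
\end{defi}

\begin{prop}\label{exist}
If $\mu$ is not singular with respect to $\omega^k$, there exists a flat map.
\end{prop}

The next lemma turns convergence of potentials into convergence of maps. It takes the place of the linearization in \cite{BD}.

\begin{lem}\label{normal}
Let $\Theta_n:\C^k\to\C^{k+1}\setminus\{0\}$ be holomorphic maps such that $G\circ\Theta_n$ converges in $L^1_{loc}$ to a continuous function $u:\C^k\to\mathbf{R}$. Then a subsequence of $(\Theta_n)$ converges locally uniformly to a holomorphic map $\Theta:\C^k\to\C^{k+1}\setminus\{0\}$ with $G\circ\Theta=u$. Along this subsequence, $G\circ\Theta_n\to u$ locally uniformly.
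\end{lem}

\pf{Proof}
The value of the psh function $G\circ\Theta_n$ at $z$ is at most its mean on $B(z,1)$. These functions are therefore bounded from above on each compact set, uniformly in $n$. By (\ref{green}), so are the $\|\Theta_n\|$. Using Montel's theorem, we pass to a subsequence such that $\Theta_n$ converges locally uniformly to some $\Theta:\C^k\to\C^{k+1}$, and $G\circ\Theta_n\to u$ almost everywhere.

By (\ref{green}) again, $e^G$ extends continuously to $\C^{k+1}$, with the value $0$ at the origin. Hence $e^G\circ\Theta_n\to e^G\circ\Theta$ locally uniformly. The continuous functions $e^G\circ\Theta$ and $e^u$ agree almost everywhere, and so everywhere. As $e^u>0$, the map $\Theta$ omits the origin, and we conclude by taking logarithms. \fin

\pf{Proof of Proposition \ref{exist}}
We work in the affine chart, where $\mu=(dd^cg)^k$. The hyperplane at infinity has zero volume, so the density $\varphi$ of the absolutely continuous part of $\mu$ is positive on a subset of $\C^k$ of positive Lebesgue measure. Since $g$ is psh, the $\nu_{pq}:=\partial_p\bar\partial_qg$ are measures. By (A) we can choose a common Lebesgue point $a$ of $\mu$ and of all the $\nu_{pq}$, with $\varphi(a)>0$. Put
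\[
c_{pq}:=\lim_{r\to0}\frac{\nu_{pq}(B(a,r))}{m(B(a,r))},\qquad H(z):=\sum_{p,q}c_{pq}\,z_p\bar z_q .
\]
Then $H$ is a nonnegative Hermitian form, again because $g$ is psh.

Let $r_n:=d^{-n/2}$ and $g_n(z):=r_n^{-2}g(a+r_nz)$. For every bounded Borel set $E$, a change of variables gives
\[
(\partial_p\bar\partial_qg_n)(E)=\frac{\nu_{pq}(a+r_nE)}{r_n^{2k}},\qquad
(dd^cg_n)^k(E)=\frac{\mu(a+r_nE)}{r_n^{2k}} .
\]
By the choice of $a$, it follows that
\begin{equation}\label{conv}
\partial_p\bar\partial_q(g_n-H)\to0\qquad\text{and}\qquad (dd^cg_n)^k\to\varphi(a)\,m
\end{equation}
in total variation on every ball. Lemma \ref{ddc} provides entire functions $\ell_n$ such that $g_n-\re\ell_n\to H$ in $L^1_{loc}$. Now set
\[
\Theta_n(z):=e^{-\ell_n(z)}\,F^n(1,\,a+r_nz).
\]
Since $d^n=r_n^{-2}$, the identities (\ref{green}) give
\[
G\circ\Theta_n=g_n-\re\ell_n .
\]
By Lemma \ref{normal}, there is a holomorphic map $\Theta:\C^k\to\C^{k+1}\setminus\{0\}$ with $G\circ\Theta=H$, and $g_n-\re\ell_n\to H$ \emph{locally uniformly} along a subsequence. Thus (B) applies, and with (\ref{conv}) it gives
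\[
(dd^cH)^k=\varphi(a)\,m\neq0 .
\]
So $H$ is positive definite. If $L$ is a linear map such that $H(Lz)=\|z\|^2$, then $\pi\circ\Theta\circ L$ is flat. \fin

\section{Rigidity of flat maps}\label{conc}

It remains to see that any flat map is a Latt\`es covering for $f$. This follows from the next lemma, mainly from its third assertion.

\begin{lem}\label{rigid}
Let $\sigma$ be a flat map.
\begin{itemize}
\item[1)] The maps $\sigma\circ\gamma$, for $\gamma\in\Isom$, and the map $z\mapsto f(\sigma(z/\sqrt d))$ are flat.
\item[2)] The map $\sigma$ has discrete fibres and is open.
\item[3)] If $\tau$ is flat and $\tau(a)=\sigma(b)$, there is $\gamma\in\Isom$ such that $\tau=\sigma\circ\gamma$ and $\gamma(a)=b$.
\item[4)] The map $\sigma$ is surjective.
\end{itemize}
\end{lem}

\pf{Proof of Theorem \ref{TH}}
Let $\sigma$ be a flat map, given by Proposition \ref{exist}. By 1), 4) and 3), there is $\gamma_0\in\Isom$ such that $f(\sigma(z/\sqrt d))=\sigma(\gamma_0(z))$. In other words,
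\[
f\circ\sigma=\sigma\circ D,\qquad\text{where } D(z):=\gamma_0(\sqrt d\,z).
\]
Let $\Gamma:=\{\gamma\in\Isom:\ \sigma\circ\gamma=\sigma\}$. By 3) with $\tau=\sigma$, the fibres of $\sigma$ are exactly the orbits of $\Gamma$.

The group $\Gamma$ is discrete. Indeed, the fibres being discrete, an element of $\Gamma$ close enough to the identity fixes the origin and the $k$ basis vectors, and so is the identity. Moreover, the open sets $\sigma(B(0,R))$ increase with $R$ and cover the compact space $\PP$, so one of them equals $\PP$. The corresponding ball meets every orbit, and $\C^k/\Gamma$ is compact. Thus $\Gamma$ is crystallographic.

Finally, $\sigma$ is open and surjective, so it identifies $\C^k/\Gamma$ with $\PP$. A discrete group of isometries acts properly. Hence each point of $\C^k$ has a finite stabilizer, and is the centre of a ball $B$ whose images under $\Gamma$ are pairwise equal or disjoint. These images make up $\sigma^{-1}(\sigma(B))$, and $\sigma$ maps each of them onto $\sigma(B)$ as the quotient by a finite group. So $\sigma$ is a ramified covering. \fin

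\pf{Proof of Lemma \ref{rigid}}
Let $\Theta$ be a normalized lift of $\sigma$.

\medskip
1) If $\gamma(z)=Uz+b$, then $\|\gamma(z)\|^2=\|z\|^2+\re\ell(z)$ with $\ell(z):=2\langle Uz,b\rangle+\|b\|^2$. By (\ref{green}), $e^{-\ell}\,\Theta\circ\gamma$ and $z\mapsto F(\Theta(z/\sqrt d))$ are normalized lifts of the two maps.

\medskip
2) By (C), and by 1) applied to translations, it suffices to show that $0$ is isolated in the analytic set $X:=\sigma^{-1}(\sigma(0))$. On $X$ we have $\Theta(z)=t(z)\Theta(0)$, where $t$ is holomorphic and does not vanish. Applying $G$ gives $|1/t(z)|=e^{-\|z\|^2}$ on $X$. This function has a strict maximum at $0$, so $0$ is isolated by (C).

\medskip
3) Let $\epsilon>0$. The set $\tau(B(a,\epsilon))\cap\sigma(B(b,\epsilon))$ is nonempty, and it is open by 2). By Sard's theorem it contains a regular value of $\sigma$, say $\tau(a')=\sigma(b')$ with $a'\in B(a,\epsilon)$ and $b'\in B(b,\epsilon)$. Inverting $\sigma$ near $b'$, we get a holomorphic map $h$ on a ball centred at $a'$ such that $\sigma\circ h=\tau$ and $h(a')=b'$.

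On this ball, $\Theta\circ h$ is the product of a normalized lift of $\tau$ by a nonvanishing holomorphic function $t$. Applying $G$ gives
\[
\|h(z)\|^2=\|z\|^2+\log|t(z)| .
\]
The last term is pluriharmonic. Applying $\partial_p\bar\partial_q$, and then $\partial_s$, we find
\[
\langle\partial_ph,\partial_qh\rangle=\delta_{pq},\qquad \langle\partial_s\partial_ph,\partial_qh\rangle=0 .
\]
So the vectors $\partial_qh$ form an orthonormal basis, and the second derivatives of $h$ vanish. Thus $h$ is the restriction of some $\gamma_\epsilon\in\Isom$, and $\tau=\sigma\circ\gamma_\epsilon$ on $\C^k$ by analytic continuation. Moreover
\[
\|\gamma_\epsilon(a)-b\|\le\|a-a'\|+\|b'-b\|<2\epsilon .
\]
Since the unitary group is compact, the $\gamma_\epsilon$ have a limit point $\gamma\in\Isom$ as $\epsilon\to0$. It satisfies $\tau=\sigma\circ\gamma$ and $\gamma(a)=b$.

\medskip
4) The image of $\sigma$ is open and $\PP$ is connected, so it suffices to show that this image is closed. Let $y=\lim\sigma(b_n)$. The maps $z\mapsto\sigma(z+b_n)$ are flat by 1). Lemma \ref{normal}, applied to their normalized lifts, shows that a subsequence converges to a flat map $\tau$, with $\tau(0)=y$. By 2) the image of $\tau$ is a neighbourhood of $y$, so it contains some $\sigma(b_n)$. By 3) we then have $\tau=\sigma\circ\gamma$ for some $\gamma\in\Isom$, and $y=\sigma(\gamma(0))$. \fin

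\section{Appendix}

Both facts below are known. We include proofs to keep the article self-contained.

\subsection{Potentials of small currents}

\pf{Proof of Lemma \ref{ddc}}
Let $\mathcal{Y}$ be the space of real closed $(1,1)$-currents on $\C^k$ with measure coefficients. It is a Fr\'echet space for the seminorms given by total variation on balls. Let $\mathcal{X}$ be the space of real $w\in L^1_{loc}(\C^k)$ such that $dd^cw\in\mathcal{Y}$. The map $w\mapsto(w,dd^cw)$ identifies $\mathcal{X}$ with a closed subspace of $L^1_{loc}\times\mathcal{Y}$. This makes $\mathcal{X}$ a Fr\'echet space, and $dd^c:\mathcal{X}\to\mathcal{Y}$ is continuous.

This operator is onto. Indeed, by the Poincar\'e and Dolbeault lemmas on $\C^k$, every element of $\mathcal{Y}$ is $dd^cw$ for a real distribution $w$. Since $\Delta w$ is a measure, $w$ is locally the sum of a harmonic function and the Newtonian potential (logarithmic if $k=1$) of a compactly supported measure. Hence $w\in L^1_{loc}$.

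By the open mapping theorem, every sequence tending to $0$ in $\mathcal{Y}$ is the image of a sequence tending to $0$ in $\mathcal{X}$. So $dd^cw_n=dd^cv_n$ with $v_n\to0$ in $L^1_{loc}$. The function $w_n-v_n$ is pluriharmonic on $\C^k$, and is therefore the real part of an entire function $\ell_n$. \fin

\subsection{The Green measure of a Latt\`es endomorphism}

\begin{prop}
If $f$ is a Latt\`es endomorphism, then $\mu$ is absolutely continuous with respect to $\omega^k$.
\end{prop}

\pf{Proof}
Let $\sigma$ and $D$ be as in the introduction, and write $\sigma^*\omega^k=J\,m$. The function $J$ is continuous and invariant under the crystallographic group, so it is bounded by a constant $C$. The smooth forms $\mu_n:=d^{-kn}f^{n*}\omega^k$ converge weakly to $\mu$ by (B). Since $D$ multiplies volumes by $d^k$, we have $\sigma^*\mu_n=(J\circ D^n)\,m\le C\,m$.

Choose a ball $B$ with $\sigma(B)=\PP$. The change of variables formula gives $\mu_n\le C\,\sigma_*(m|_B)$, and in the limit $\mu\le C\,\sigma_*(m|_B)$. The last measure is absolutely continuous, because $\sigma$ is a local biholomorphism outside a proper analytic subset of $\C^k$. \fin

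\end{document}
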